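\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\D}{\Delta}
\newcommand{\Dv}{\Delta^\vee}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathfrak X}
\newcommand{\Hsm}{H_s^{\mathrm{sm}}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\bsd}{\operatorname{bsd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the Haase-Zharkov theorem]{A short proof of the
Haase-Zharkov theorem on torus fibrations of toric hypersurfaces}
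\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haase and Zharkov showed that a Calabi-Yau toric hypersurface near the large
complex structure limit contains the torus bundle of an integral affine sphere
with a neighborhood of its discriminant removed. We give a short proof. The
isomorphism is given by a formula, and its bijectivity comes down to two
equations in one complex unknown. One is solved by the contraction principle,
the other by Rouch\'e's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Strominger, Yau and Zaslow \cite{SYZ} predicts that a
Calabi-Yau manifold close to a maximal degeneration is fibered by tori. Early
constructions of such fibrations are due to Zharkov \cite{Zh}, Gross \cite{Gr}
and Ruan \cite{Ru}. Starting from a pair of triangulated reflexive polytopes,
Haase and Zharkov \cite{HZ} built a sphere $\Sigma$, a discriminant
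$D\subset\Sigma$ and a model torus bundle $W\to\Sigma\setminus D$. Their main
result \cite[Theorem~3.7]{HZ} says that, outside any neighborhood of $D$, the
toric hypersurface $H_s$ is fibered isomorphically to $W$ once $|s|$ is large.

Their proof locates $H_s$ using the convergence of amoebas, deforms it in two
auxiliary families, checks transversality along both, and then compares
monodromies. The proof given here needs none of these steps. We map $H_s$ to $W$
by taking the argument of a point, and check that each point of $W$ has exactly
one preimage. Local triviality and the monodromy follow from this. The proof
applies to the very fibration of \cite{HZ}, with no smoothness or unimodularity
assumption on the toric data. For a smooth choice of foliation it gives a
diffeomorphism.

Several ideas are taken from \cite{HZ}: the model, its placement in $\R^d$ by
Minkowski sums, the two conditions on the foliation, the comparison of
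monomials, and the charts along toric divisors. No statement proved there is
used. The closest precedent for a direct comparison map is the sequel
\cite{HZ2}, which uses a foliation by straight rays, embeds the fibered part of
$H_s$ into a twisted form of $W$, and compares complex structures and metrics.
No priority is claimed for the idea of such a map. What we add is a direct proof
of bijectivity that replaces the proof of the fibration theorem, and short
arguments for the combinatorial input. Later approaches to related statements
use Kato-Nakayama spaces \cite{Ar,RZ} or Berkovich spaces \cite{PS,Ya}.

Section~\ref{sec:model} recalls the model and identifies $\Sigma$ with the
boundary of a polytope. A cancellation and an induction (\S\ref{sec:collar})
take the place of the generalized barycentric subdivisions of \cite{HZ}. In
Section~\ref{sec:hyp} we obtain the foliation from a partition of unity
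(\S\ref{sec:foliation}) and prove the main result, Theorem~\ref{thm:main}.

\section{The model}\label{sec:model}

Let $\D\subset(\R^d)^*$ and $\Dv=\{n:\<m,n\>\le1\text{ for all }m\in\D\}$ be
dual reflexive polytopes \cite{Ba}. Let $A\subset\partial\D$ be the set of
non-zero lattice points of $\D$. Generic integral heights $\lambda$ and $\nu$ on
the lattice points of $\D$ and $\Dv$ are given, which induce central coherent
triangulations $\{0\}*S$ and $\{0\}*T$. Thus $\lambda$ lies in an open secondary
cone \cite[Ch.~7]{GKZ}: the subsets of $A\cup\{0\}$ on which the functions
$m\mapsto\<m,p\>+\lambda(m)$, $p\in\R^d$, attain their maxima are exactly the
vertex sets of the simplices of $\{0\}*S$.

We normalize $\lambda(0)=0$ and identify a simplex of $S$ with its vertex set.
The letters $u$, $v$, $w$ denote elements of $A$, vertices of $S$ and vertices
of $T$, respectively. Put
\[
 \ell_u(p)=\<u,p\>+\lambda(u),\qquad L=\max_{u\in A}\ell_u,\qquad
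 I(p)=\{u:\ell_u(p)=L(p)\}.
\]
Fix $\epsilon>0$ so small that the heights $\lambda(u)+\epsilon$ on $A$, with
height $0$ at the origin, are still in the open secondary cone. Then so are the
heights $\lambda(u)-t$ for all $t\ge-\epsilon$. Indeed, they arise by adding a
non-negative multiple of $m\mapsto-\max_{n\in\Dv}\<m,n\>$, which is concave and
is linear on each simplex of $\{0\}*S$. Hence
\begin{equation}\label{eq:simplices}
 \{I(p):L(p)=t\}=S\qquad\text{for every }t\ge-\epsilon .
\end{equation}

\subsection{The base and the torus bundle}
Each $m\in\partial\D$ is uniquely a convex combination
$\sum\alpha_\sigma\widehat\sigma$ of barycenters of simplices of $S$ whose
support is a chain. Let $\sigma(m)$ be the smallest member of this chain. Each
$n\in\partial\Dv$ is uniquely a convex combination $\sum n_ww$ supported on a
simplex of $T$.

\begin{defn}
Let $\Sigma=\{(m,n)\in\D\times\Dv:\<m,n\>=1\}$, and
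\begin{align*}
 U_v&=\{(m,n)\in\Sigma:\sigma(m)=\{v\}\},\\
 V_w&=\{(m,n)\in\Sigma:n_w>n_{w'}\text{ for all }w'\ne w\}.
\end{align*}
The \emph{discriminant} $D$ is the complement in $\Sigma$ of all these sets.
\end{defn}

The sets $U_v$ and $V_w$ are the preimages of the open stars of $v$ and $w$ in
the barycentric subdivisions $\bsd(S)$ and $\bsd(T)$, as in \cite[\S2.1]{HZ}.
The $U_v$ are pairwise disjoint, and so are the $V_w$. Since the pairing is at
most $1$ on $\D\times\Dv$, every $(m,n)\in\Sigma$ satisfies
\begin{equation}\label{eq:pairing}
 \<u,n\>=\<m,w\>=\<u,w\>=1\qquad\text{if }u\in\sigma(m)\text{ and }n_w>0 .
\end{equation}

Let $\T=\R^d/2\pi\Z^d$ and $\T_v=\{\theta\in\T:\<v,\theta\>\equiv0\}$, and let
$\T/w$ be the quotient of $\T$ by the circle in direction $w$. If $U_v$ meets
$V_w$, then $\<v,w\>=1$, so the projection $\T_v\to\T/w$ is an isomorphism.

\begin{defn}
The \emph{model} $W\to\Sigma\setminus D$ is obtained by gluing the products
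$U_v\times\T_v$ and $V_w\times\T/w$ along these projections.
\end{defn}

For $\sigma\in S$ let $b_\sigma$ be the barycenter of the face of the polytope
$\{L\le-\epsilon\}$ dual to $\sigma$, so that $L(b_\sigma)=-\epsilon$ and
$I(b_\sigma)=\sigma$. For $m=\sum\alpha_\sigma\widehat\sigma$ put
$\beta(m)=\sum\alpha_\sigma b_\sigma$.

\begin{lemma}\label{lemma:collar}
The map $\Phi(m,n,r)=\beta(m)+rn$ is a homeomorphism from
$\Sigma\times(0,\infty)$ onto $\{L>-\epsilon\}$. At the point $\Phi(m,n,r)$ one
has $L=r-\epsilon$ and $I=\sigma(m)$.
\end{lemma}

The proof is in \S\ref{sec:collar}. From now on we identify $\Sigma$ with the
sphere $\{L=0\}$ by $q=\Phi(m,n,\epsilon)$. Then $U_v$ is the open facet on
which $I=\{v\}$. The projection $V_w\to\R^d/w$ is injective: if $q$ and $q+tw$
lie in $V_w$ with $t\ge0$, and $u\in I(q)$, then $0\ge\ell_u(q+tw)=t$ by
\eqref{eq:pairing}. These facets and projections are the affine charts of
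$\Sigma\setminus D$. They also make $W$ a smooth manifold.

\subsection{The proof of Lemma~\ref{lemma:collar}}\label{sec:collar}
We have
\[
 \ell_u(\beta(m)+rn)=\sum\alpha_\sigma\ell_u(b_\sigma)+r\<u,n\>\le-\epsilon+r .
\]
Equality forces $u\in\sigma(m)$, and it holds for such $u$ by
\eqref{eq:pairing}. This gives the values of $L$ and $I$, and shows that the
continuous map $\Phi$ is proper. It remains to see that $\Phi$ is bijective.

Suppose that $\beta(m)+rn=\beta(m')+r'n'$. Then $r=r'$, so it is enough to show
$m=m'$. If $m\ne m'$, the numbers $c_\sigma=\min(\alpha_\sigma,\alpha'_\sigma)$
have sum $c<1$. Subtract $\sum c_\sigma b_\sigma$ from both sides and divide by
$1-c$. The result is an equality $\beta(\bar m)+\bar rn=\beta(\bar m')+\bar rn'$
in which the chains of $\bar m$ and $\bar m'$ have no common member. They are
subchains of the original chains, so $(\bar m,n)$ and $(\bar m',n')$ still lie
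in $\Sigma$. Evaluating $I$ gives $\sigma(\bar m)=\sigma(\bar m')$, a
contradiction.

Now let $L(p)=r-\epsilon$ with $r>0$. By \eqref{eq:simplices}, $\sigma=I(p)$ is
a simplex of $S$. We show that $p$ is in the image by descending induction on
$\dim\sigma$. Write $p=b_\sigma+rn$, so that $\<u,n\>=1$ for $u\in\sigma$. If
$n\in\Dv$, then $p=\Phi(\widehat\sigma,n,r)$. Otherwise some $\ell_u$ has slope
greater than $1$ in direction $n$. So there is a first $r'>r$ at which a new
function attains the maximum at $p'=b_\sigma+r'n$. There $L(p')=r'-\epsilon$ and
$I(p')\supsetneq\sigma$; in particular, this case does not occur for maximal
$\sigma$. By induction $p'=\Phi(m',n',r')$ with $\sigma(m')\supsetneq\sigma$.
With $k=r/r'$ we get
\[
 p=(1-k)b_\sigma+kp'=\Phi\bigl((1-k)\widehat\sigma+km',\,n',\,r\bigr),
\]
where the argument lies in $\Sigma\times(0,\infty)$ by \eqref{eq:pairing}. \qed

\section{Torus fibrations of the hypersurfaces}\label{sec:hyp}

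\subsection{The family}
Fix complex numbers $a_u$, with $a_v\ne0$ for the vertices $v$ of $S$. (In
\cite{HZ} all of them are set to $1$.) Let $X$ be the compact toric variety of
the fan over $T$. Our sign convention is that $x^m$ vanishes to order $-\<m,w\>$
along the divisor of $w$. The hypersurface $H_s$ is the closure in $X$ of
\[
 \Bigl\{x\in(\C^*)^d:\ 1+\sum_{u\in A}z_u=0\Bigr\},\qquad
 z_u=a_us^{\lambda(u)}x^u .
\]
With $\Log_sx=\log|x|/\log|s|\in\R^d$ we have
$|z_u|=|a_u|\,|s|^{\ell_u(\Log_sx)}$. We use two standard facts about $X$
\cite[Ch.~3]{Fu}.
\begin{enumerate}
\item[(T1)] Let $e_1,\dots,e_d$ be a basis of $(\Z^d)^*$ with $\<e_1,w\>=-1$ and
$\<e_j,w\>=0$ for $j>1$. Then $y=x^{e_1}$ and $y'=(x^{e_2},\dots,x^{e_d})$ are
coordinates on an open set $X_w\cong\C\times(\C^*)^{d-1}$ of $X$. Two different
sets $X_w$ meet only in $(\C^*)^d$.
\item[(T2)] The monomials $x^m$, $m\in A\cup\{0\}$, extend to sections of the
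anticanonical line bundle. Those given by the vertices of $\D$ have no common
zero. The section $x^0$ vanishes exactly on $X\setminus(\C^*)^d$.
\end{enumerate}

\subsection{The foliation}\label{sec:foliation}
Let $N(D)$ be an open neighborhood of $D$, and put $B=\Sigma\setminus N(D)$.
Choose compact sets $U'_v\subset U_v$ and $V'_w\subset V_w$ whose interiors
cover $B$. Let $\Omega=\{L>-\epsilon/2\}$.

\begin{defn}
A locally Lipschitz vector field $\X\colon\Omega\to\Dv$ is \emph{adapted} if,
for some $0<\kappa<\epsilon/2$,
\begin{enumerate}
\item[(A1)] $\<u,\X(p)\>=1$ for all $p\in\Omega$ and $u\in I(p)$;
\item[(A2)] $\X=w$ on $R_w=V'_w+[-\kappa,\infty)\,w$, for every $w$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lemma:field}
There is a smooth adapted vector field.
\end{lemma}

\begin{proof}
Take $\kappa<\epsilon/2$ smaller than all values of $\epsilon(n_w-n_{w'})$,
$w'\ne w$, on all the sets $V'_w$. For $q=(m,n)\in V'_w$ and $t\ge-\kappa$ we
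then have
\begin{equation}\label{eq:ray}
 q+tw=\Phi\Bigl(m,\frac{\epsilon n+tw}{\epsilon+t},\epsilon+t\Bigr)
 \in\Phi\bigl(V_w\times(0,\infty)\bigr).
\end{equation}
So the closed sets $R_w$ are pairwise disjoint. Put
\[
 O_w=\{p\in\Omega:\<u,w\>=1\text{ for all }u\in I(p)\}
 \setminus\bigcup_{w'\ne w}R_{w'} .
\]
This set is open, because $I(p')\subset I(p)$ for $p'$ near $p$. It contains
$R_w$ by \eqref{eq:pairing} and \eqref{eq:ray}. Every simplex $I(p)$ lies in a
facet $\{\<\cdot,w\>=1\}$ of $\D$, so the $O_w$ cover the rest of $\Omega$ too.
Take $\X=\sum\chi_ww$ for a smooth partition of unity $(\chi_w)$ subordinate to
this cover.
\end{proof}

\begin{remark}
We check that the field $\X^\delta$, $0<\delta<1/2$, of \cite[\S3.3]{HZ} is
adapted as well. This is needed only to see that Theorem~\ref{thm:main} covers
their particular fibration. In our notation
\[
 \X^\delta(\Phi(m,n,r))=\frac1{\epsilon\delta}\sum_w(rn_w-c)_+\,w,
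 \quad\text{where }\sum_w(rn_w-c)_+=\epsilon\delta .
\]
Here $a_+=\max(a,0)$, and $c>0$ because $r>\epsilon/2>\epsilon\delta$. Indeed,
this formula has the two properties that define $\X^\delta$. First, let
$r=\epsilon$ and $n=\delta n'+(1-\delta)n''$, with $n''$ in a simplex
$\tau_0\prec\dots\prec\tau_k$ of $\bsd(T)$ and $n'\in\tau_0$. Then
$c=\epsilon(1-\delta)\max_w n''_w$, and the value is $n'$. Second, the value is
unchanged when $rn$ moves in direction $\widehat\tau$ inside the cone over
$\tau\in T$, since this only shifts $c$.

The field is continuous and piecewise affine, hence locally Lipschitz. Its value
is a convex combination of vertices $w$ with $n_w>0$, which gives (A1) by
\eqref{eq:pairing}. The number $\delta$ is chosen in \cite{HZ} so that $B$ is
covered by the $U_v$ and the sets $\{n_w\ge n_{w'}+2\delta$ for all $w'\ne w\}$.
We may therefore define $V'_w$ by $n_w\ge n_{w'}+\frac32\delta$ and take
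$\kappa=\epsilon\delta/2$. On $R_w$ we get $rn_w\ge rn_{w'}+\epsilon\delta$ by
\eqref{eq:ray}. So $c=rn_w-\epsilon\delta$ and $\X^\delta=w$, which is (A2).
\end{remark}

Fix any adapted $\X$. Let $\gamma_q$ be its integral curve with
$\gamma_q(0)=q\in\Sigma$.

\begin{lemma}\label{lemma:flow}
The map $(q,t)\mapsto\gamma_q(t)$ is a homeomorphism from
$\Sigma\times(-\epsilon/2,\infty)$ onto $\Omega$, and $L(\gamma_q(t))=t$. After
decreasing $\kappa$, there is $\eta>0$ such that
\begin{equation}\label{eq:gap}
 \ell_v(\gamma_q(t))=t,\quad \ell_u(\gamma_q(t))\le t-\eta
 \qquad(q\in U'_v,\ u\ne v,\ t\ge-\kappa).
\end{equation}
\end{lemma}

\begin{proof}
By (A1), both one-sided derivatives of $L$ along an integral curve equal $1$.
Since $\X$ is bounded, the curve continues as long as $L>-\epsilon/2$. This
proves the first claim; the inverse map flows $p$ for time $-L(p)$.

For $u\ne v$ the function $\ell_u(\gamma_q(t))-t$ is negative on the compact set
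$U'_v\times\{0\}$. So it is at most $-\eta$ on $U'_v\times\{-\kappa\}$ for small
$\kappa$ and $\eta$. It does not increase with $t$, because $\<u,\X\>\le1$. The
maximum $L=t$ must then be attained by $\ell_v$.
\end{proof}

\subsection{The torus fibration}
For large $|s|$ we have
\begin{equation}\label{eq:hole}
 \sum_u|z_u|\le|s|^{-\kappa}\sum_u|a_u|<1
 \qquad\text{wherever }L(\Log_sx)\le-\kappa .
\end{equation}
So $H_s$ misses this compact region, and nothing is lost by cutting the leaves
off at $t=-\kappa$.

\begin{defn}
Let $\F_q=\gamma_q([-\kappa,\infty))$. For closed $J\subset\Sigma$ let $X_s(J)$
be the closure in $X$ of $\Log_s^{-1}\bigl(\bigcup_{q\in J}\F_q\bigr)$. Put
$\Hsm=H_s\cap X_s(B)$.
\end{defn}

The set $\bigcup_{q\in J}\F_q$ is closed in $\R^d$, so taking the closure adds
no points of $(\C^*)^d$.

\begin{thm}\label{thm:main}
Let $\X$ be adapted. There is $s_0$ such that the following holds for all
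$s\in\C$ with $|s|\ge s_0$. Each $x\in\Hsm$ lies in $X_s(q)$ for exactly one
$q=f_s(x)\in B$, and
\[
 f_s\colon\Hsm\to B=\Sigma\setminus N(D)
\]
is a torus fibration isomorphic to the model: there is a homeomorphism
$\Psi\colon\Hsm\to W|_B$ over $B$. If $\X$ is smooth, then $\Psi$ extends to a
diffeomorphism between open subsets of $H_s$ and $W$.
\end{thm}

For $\X=\X^\delta$ this is \cite[Theorem~3.7]{HZ}. We construct $\Psi$ over
$U'_v$ and over $V'_w$, and then glue. In both cases each point of $W$ labels a
disc in $X$, and $H_s$ meets that disc exactly once. Below, $|s|$ is large, and
the implied constants depend neither on $s$ nor on the point considered.

For each $v$ choose $\phi_v\in\R$ such that $a_vs^{\lambda(v)}e^{i\phi_v}$ is a
negative real number.

\begin{lemma}\label{lemma:v}
Every $x\in H_s\cap X_s(U'_v)$ lies in $(\C^*)^d$ and has $z_v=-e^\zeta$ with
$|\zeta|<1$. If $\F_q$ denotes the leaf through $\Log_sx$, then
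\[
 \Psi_v(x)=\bigl(q,\ \Arg x-(\phi_v+\Im\zeta)\,\X(q)\bigr)
\]
is a continuous bijection $H_s\cap X_s(U'_v)\to U'_v\times\T_v$.
\end{lemma}

\begin{proof}
Regard $z_0=1$ and the $z_u$ as sections, as in (T2). By \eqref{eq:gap} and
continuity,
\begin{equation}\label{eq:small}
 |z_u|\le|a_u/a_v|\,|s|^{-\eta}\,|z_v|
 \qquad\text{on }X_s(U'_v),\text{ for }u\in A\setminus\{v\}.
\end{equation}
On $H_s$ we also have $z_0+\sum z_u=0$. At a point of the intersection
$z_v\ne0$, since otherwise all these sections would vanish. Hence
$z_0/z_v=-1+O(|s|^{-\eta})$. In particular $z_0\ne0$, and the first claim
follows.

The points of $X_s(U'_v)\cap(\C^*)^d$ with $z_v=-e^\zeta$, $|\zeta|\le1$, are
parametrized homeomorphically by
$(q,\theta,\zeta)\in U'_v\times\T_v\times\{|\zeta|\le1\}$ through
\begin{equation}\label{eq:coordinates}
\begin{gathered}
 x=\exp\bigl(\log|s|\cdot\gamma_q(t)+i\theta+i(\phi_v+\Im\zeta)\X(q)\bigr),\\
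 t=\frac{\Re\zeta-\log|a_v|}{\log|s|}>-\kappa .
\end{gathered}
\end{equation}
Indeed, $\ell_v(\gamma_q(t))=t$ gives $|z_v|=e^{\Re\zeta}$, and $\<v,\X(q)\>=1$
gives $\arg z_v=\pi+\Im\zeta$. Conversely $x$ determines $\zeta$, and then
$(q,\theta)$ is given by the formula for $\Psi_v$.

Fix $(q,\theta)$. The equation of $H_s$ becomes
\begin{equation}\label{eq:fixed}
 \zeta=\log\Bigl(1+\sum_{u\in A\setminus\{v\}}z_u\Bigr),
\end{equation}
with the principal logarithm. Each $z_u$ here is $O(|s|^{-\eta})$ by
\eqref{eq:small}. By \eqref{eq:coordinates}, its derivatives with respect to
$\Re\zeta$ and $\Im\zeta$ are $\<u,\X(\gamma_q(t))\>z_u$ and $i\<u,\X(q)\>z_u$.
These are $O(|s|^{-\eta})$ as well. So the right side of \eqref{eq:fixed} is a
contraction of the disc $|\zeta|\le1$ into its interior, and there is exactly
one solution.
\end{proof}

In the chart (T1) we regard $\Log_sy'$ as a point of $\R^d/w$ and $\Arg y'$ as a
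point of $\T/w$. For $y\ne0$ they are the classes of $\Log_sx$ and $\Arg x$.

\begin{lemma}\label{lemma:w}
For closed $J\subset V'_w$, the set $X_s(J)$ lies in $X_w$ and is the disjoint
union of the $X_s(q)$, $q\in J$. The map
\[
 \Psi_w(x)=(q,\ \Arg y'),\qquad x\in X_s(q),
\]
is a continuous bijection $H_s\cap X_s(V'_w)\to V'_w\times\T/w$.
\end{lemma}

\begin{proof}
By (A2), $\F_q=q+[-\kappa,\infty)w$ for $q\in V'_w$. Therefore
\[
 X_s(J)=\bigcup_{q\in J}\bigl\{(y,y'):\ \Log_sy'=q\bmod w,\quad
 |y|\le|s|^{\<e_1,q\>+\kappa}\bigr\},
\]
because the right side is compact and its dense part $y\ne0$ is the preimage of
the leaves. Since $V'_w$ embeds in $\R^d/w$, the union is disjoint and $q$
depends continuously on $x$. Prescribing $(q,\Arg y')$ fixes $y'$ and lets $y$
range over a disc.

The product $yx^u$ is $y^{1-\<u,w\>}$ times a monomial in $y'$. So
$G=y\,(1+\sum z_u)$ is a polynomial in $y$. It is not divisible by $y$, since
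$\<v,w\>=1$ for some vertex $v$ of $\D$. Hence $H_s\cap X_w=\{G=0\}$. On the
boundary of our disc $L(\Log_sx)=-\kappa$, so $|G-y|<|y|$ there by
\eqref{eq:hole}. By Rouch\'e's theorem $G$ has exactly one zero in the disc.
This zero is simple and lies in the interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\supset B$ be the union of all $U'_v$ and $V'_w$. Closure commutes with
finite unions. So by the two lemmas, for closed $J\subset K$ the set
$H_s\cap X_s(J)$ is the union of the sets $H_s\cap X_s(q)$, $q\in J$. This union
is disjoint. A point of $(\C^*)^d$ lies over only one leaf. For a point outside
$(\C^*)^d$, Lemma~\ref{lemma:v} excludes $q\in U'_v$, (T1) determines the $w$
with $q\in V'_w$, and Lemma~\ref{lemma:w} determines $q$. In particular $f_s$ is
well defined.

For $q\in U'_v\cap V'_w$ we have $\X(q)=w$. So the projection $\T_v\to\T/w$
sends $\Arg x-(\phi_v+\Im\zeta)\X(q)$ to the class of $\Arg x$, which is
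$\Arg y'$. This is the gluing rule of $W$. Thus the maps $\Psi_v$ and $\Psi_w$,
defined on finitely many closed sets, combine to a continuous bijection
\[
 \Psi\colon H_s\cap X_s(K)\to W|_K
\]
over $K$. The source is compact and the target is Hausdorff, so $\Psi$ is a
homeomorphism. Its restriction over $B$ is the required isomorphism.

Finally let $\X$ be smooth. Over the interior of $U'_v$, the parameters
$(q,\theta,\zeta)$ with $|\zeta|<1$ are smooth coordinates on an open subset of
$X$, since the flow is transverse to the facet. By the implicit function theorem
the solution of \eqref{eq:fixed} is a smooth function of $(q,\theta)$. Over the
interior of $V'_w$, the simple zero $y$ is a holomorphic function of $y'$. In
both cases an open part of $H_s$ is a smooth graph over an open part of $W$, and
$\Psi$ is the projection of that graph. These interiors cover $B$.
\end{proof}

\begin{remark}
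Let $s$ run once counterclockwise around a large circle. A continuous choice of
$\phi_v$ then decreases by $2\pi\lambda(v)$. So $\Psi$ returns composed with
translation by the section of $W$ that equals $2\pi\lambda(v)\X(q)$ over $U'_v$
and $0$ over $V'_w$. The description of this monodromy as translation by a
section goes back to \cite{Zh}.
\end{remark}

\section{Outlook}

Lemma~\ref{lemma:v} uses that one monomial dominates along a leaf, and
Lemma~\ref{lemma:w} uses that the leaf runs into a single toric divisor. Neither
is available over $D$. Like the theorem of \cite{HZ}, the argument therefore
says nothing about singular fibers. A construction of those is announced in
\cite{RZ}.

For complete intersections, the non-Archimedean counterpart of the theorem is
proved in \cite{Ya} under a unimodularity assumption. It is natural to ask
whether the argument above gives the topological statement there, with polydiscs
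in place of discs.

\end{document}
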